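\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Par}{\mathcal{P}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Cyl}{\mathcal{C}}
\DeclareMathOperator{\Card}{Card}

\title[Entropy of $(a,b)$-continued fraction maps]{Entropy flexibility and monotonicity for $(a,b)$-continued fraction maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $(a,b)$-continued fraction maps form a two-parameter family of discontinuous boundary maps for the modular group. We prove the flexibility, continuity and monotonicity of their topological entropy, conjectured by Abrams, Katok and Ugarcovici. We also find all the parameters of extremal entropy and all the plateaus in each variable, and we show that the entropy is a singular H\"older function. The method is to count itineraries by elements of the group, with a length that depends monotonically on the parameters.
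\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $S(x)=-1/x$ and $T(x)=x+1$ be the classical generators of the modular group $\mathrm{PSL}(2,\mathbb{Z})=\langle S,T\,|\,S^2,(ST)^3\rangle$, acting on the circle $\mathbb{R}\cup\{\infty\}$. A continued fraction algorithm is a rule that tells, at each point of this circle, which generator has to be applied. The following family of rules was introduced by Katok and Ugarcovici \cite{KU}.

\begin{definition}\label{standing}
Set $\Par:=\{(a,b)\in\mathbb{R}^2 : a\le 0\le b,\ b-a\ge 1,\ -ab\le 1\}$. For $(a,b)\in\Par$, the $(a,b)$-continued fraction map is
\begin{equation}\label{family}
f_{a,b}(x)=\begin{cases} x+1 & \text{if } x<a,\\ -1/x & \text{if } a\le x<b,\\ x-1 & \text{if } x\ge b.\end{cases}
\end{equation}
We call $a$ and $b$ the cutting points, and we write $h(a,b)$ for the topological entropy of $f_{a,b}$.
\end{definition}

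The parameters $(-1,1)$, $(-\frac12,\frac12)$ and $(-1,0)$ give respectively the alternating continued fractions of Artin, the nearest integer continued fractions of Hurwitz and the backward continued fractions. Two algebraic numbers are attached to these examples: the golden mean $\varphi=(1+\sqrt5)/2$ and the real root $\kappa\approx1.4656$ of $x^3-x^2-1$. The entropy is $\log\varphi$ in the first two cases and $\log\kappa$ in the third one.

The function $h$ was studied by Abrams, Katok and Ugarcovici in \cite{AKU2}. They proved that $h=\log\varphi$ on the whole \emph{golden square}
\[ \Sq:=[-1,-\tfrac12]\times[\tfrac12,1]. \]
For the rest of $\Par$ they presented numerical experiments, which led them to conjecture the following properties:
\begin{itemize}
\item Flexibility: the set of values of $h$ is the interval $[\log\kappa,\log\varphi]$.
\item Continuity: $h$ is continuous on $\Par$.
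\item Monotonicity: for fixed $b\le\frac12$, the function $a\mapsto h(a,b)$ is non-decreasing.
\end{itemize}
To our knowledge these questions have remained open.

Most of the related results say that some entropy is constant. This holds for the boundary maps of cocompact surface groups \cite{AKU1,AJLM} and, on certain parameter intervals, for piecewise affine maps with one discontinuity \cite{BCMP,CM}. On the line $b-a=1$, Carminati, Isola and Tiozzo \cite{CIT} studied the dependence on the parameter of a different invariant, the entropy of the absolutely continuous invariant measure of the first return map to $[a,b)$.

Our starting point is the argument by which Alsed\`a, Juher, Los and Ma\~nosas \cite{AJLM} prove that the entropy of a Bowen-Series-like map does not depend on its cutting points. They sort the itineraries of length $m$ according to the group element that they spell, and they show that each element of length $m$ is obtained at least once and at most $m$ times. No Markov partition is needed, and the entropy turns out to be the growth rate of the group. In their setting all itineraries are geodesic words. This fails for $f_{a,b}$, as one sees from the relations
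\begin{equation}\label{bigon}
ST^jS=(T^{-1}ST^{-1})^j,\qquad j\ge1.
\end{equation}
For $j=1$ the two sides have the same length, like the two sides of a bigon in \cite{AJLM}. For $j\ge2$ the right side is longer, and the cutting points decide which side is followed by an orbit.

We show that the count by group elements survives, if the word length is replaced by a length depending on $(a,b)$. This length is computed by a switch with two positions, and it is monotone in the parameters. The outcome is the following result.

\begin{MainTheorem}\label{thA}
The entropy of the $(a,b)$-continued fraction maps satisfies:
\begin{enumerate}
\item[(a)] $\log\kappa\le h(a,b)\le\log\varphi$ for all $(a,b)\in\Par$. The first inequality is an equality if and only if $ab=0$, and the second one if and only if $(a,b)\in\Sq$.
\item[(b)] $h$ is H\"older continuous on $\Par$, with exponent $1/3$.
\item[(c)] The functions $b\mapsto h(-1,b)$ and $b\mapsto h(b-1,b)$ are increasing homeomorphisms from $[0,\frac12]$ onto $[\log\kappa,\log\varphi]$.
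\item[(d)] At Lebesgue almost every point of $\Par$, $h$ is differentiable and its differential is zero. However, $h$ is not constant on any non-empty open subset of $\Par\setminus\Sq$.
\end{enumerate}
\end{MainTheorem}

Away from the cutting points, $x\mapsto-x$ conjugates $f_{a,b}$ to $f_{-b,-a}$. Hence
\begin{equation}\label{symmetry}
h(a,b)=h(-b,-a).
\end{equation}
If $(a,b)\in\Par$ and $b\le-a$, then $-2a\ge b-a\ge1$ and $b^2\le-ab\le1$. So it is enough to describe $h$ on
\[ \Par_0:=\{(a,b)\in\Par : a\le-\tfrac12,\ b\le1\}, \]
a set that contains all the parameters with $b\le\frac12$. In the next statement we put $\gamma(a):=(a-1)/(2-a)$, and every interval is understood to be intersected with the corresponding slice of $\Par_0$.

\begin{MainTheorem}\label{thB}
On $\Par_0$, the function $h$ is non-decreasing in each variable. More precisely:
\begin{enumerate}
\item[(a)] For fixed $a$, it is strictly increasing for $b\le\min\{\frac12,\frac1{1-a}\}$ and constant for $b\ge\min\{\frac12,\frac1{1-a}\}$.
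\item[(b)] For fixed $b>0$, it is strictly increasing for $a\le-1$. If $b\ge\frac12$, it is constant for $a\ge-1$.
\item[(c)] For fixed $b\in(0,\frac12)$ and every $r\ge0$, it is constant on $\gamma^r\big([-1,-\frac1{1+b}]\big)$ and strictly increasing on $\gamma^r\big([-\frac1{1+b},-\frac23]\big)$. It is also constant on $[-\frac1\varphi,-\frac12]$.
\end{enumerate}
\end{MainTheorem}

The points $\gamma^r(-1)=-1,-\frac23,-\frac58,-\frac{13}{21},\ldots$ increase to $-1/\varphi$. Thus the intervals in (c) cover $[-1,-\frac12]$, and the list of plateaus is complete. When $\varphi^{-2}\le b<\frac12$ the slice of $\Par_0$ reaches $a=-1/\varphi$, and the graph of $a\mapsto h(a,b)$ is a staircase with infinitely many steps.

\begin{remark}
Besides the counting principle of \cite{AJLM}, we use some classical ideas. The coding by two letters $L,R$ is that of the cutting sequences of Series \cite{Se}. Passing from one side of \eqref{bigon} to the other is a form of the singularization and insertion of partial quotients, see \cite{Kr}. The same relation underlies the cycle property of \cite{KU}. In Section~\ref{estimates} we get uniform counting estimates by discarding initial and final segments of small total weight, as Climenhaga and Thompson do in \cite{CT}.
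\end{remark}

Section~\ref{review} fixes the notation. In Section~\ref{relay} we define the switch and its length function, and in Section~\ref{dynamics} we show that this length measures the time spent by the orbits of $f_{a,b}$. Section~\ref{estimates} contains the estimates for the associated growth rate, which is identified with the entropy in Section~\ref{comparison}. In Section~\ref{moving} we bound, from above and from below, the effect of a displacement of the cutting points. Both theorems are proved in Section~\ref{proofs}, and Section~\ref{examples} gives some explicit values.

\section{Review of the maps $f_{a,b}$ and of the Farey coding}\label{review}
We need a formula for the entropy and a coding of the positive real numbers that does not depend on the parameters.

The \emph{basic intervals} of $f=f_{a,b}$ are
\[ I_1=(-\infty,a),\quad I_2=(a,0),\quad I_3=(0,b),\quad I_4=(b,\infty), \]
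one of which may be empty. On each of them $f$ is continuous and increasing. As in \cite{AKU2}, we view $f$ as a piecewise monotone map of the compact interval $[-\infty,\infty]$. An \emph{itinerary interval of level $m$} is a non-empty set of the form
\[ I_{j_0}\cap f^{-1}(I_{j_1})\cap\ldots\cap f^{-(m-1)}(I_{j_{m-1}}). \]
It is an open interval on which each of $f,f^2,\ldots,f^m$ is a M\"obius map. Let $X_m$ be the number of these intervals. By a theorem of Misiurewicz and Ziemian \cite{MZ},
\begin{equation}\label{MZ}
h(a,b)=\lim_{m\to\infty}\frac1m\log X_m.
\end{equation}

Consider now the increasing maps $L(z)=z/(1+z)$ and $R(z)=z+1$, which send $(0,\infty)$ onto $(0,1)$ and $(1,\infty)$. They are the inverse branches of the map
\[ F(z)=\begin{cases} z/(1-z) & \text{if } 0<z<1,\\ z-1 & \text{if } z>1.\end{cases} \]
A \emph{word} will always be a word $w=w_0w_1\cdots w_{n-1}$ in the letters $L,R$, and $|w|=n$ is its number of letters. We also regard $w$ as the element $w_0\circ\cdots\circ w_{n-1}$ of the modular group. The open interval $\Cyl_w:=w((0,\infty))$ is a \emph{cylinder of level $n$}, and $F^n=w^{-1}$ on it.

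\begin{lemma}\label{farey}
The cylinders satisfy:
\begin{enumerate}
\item[(a)] The cylinders of level $n$ are pairwise disjoint and cover the positive irrationals. Different words are different elements of the modular group.
\item[(b)] A cylinder of level $d$ has Euclidean length at least $\varphi^{-2d}$.
\item[(c)] Let $z=[e_0;e_1,e_2,\ldots]>0$ be irrational, with convergents $p_n/q_n$. For $n\ge1$, the cylinder of level $e_0+\cdots+e_n$ containing $z$ has endpoints $p_{n-1}/q_{n-1}$ and $p_n/q_n$. In particular, the cylinders containing $z$ shrink to $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The rational point $w(1)$ splits $\Cyl_w$ into $\Cyl_{wL}$ and $\Cyl_{wR}$, which gives (a). The matrix of a word with $d$ letters has determinant one, and its entries are non-negative and bounded by the $(d+1)$-th Fibonacci number, hence by $\varphi^d$. If $(q,q')$ is its second row, then the length of the cylinder is $1/(qq')$. This gives (b). The cylinder in (c) is that of the word $R^{e_0}L^{e_1}R^{e_2}\cdots$ with $n+1$ factors, and by induction the two columns of its matrix are $(p_{n-1},q_{n-1})$ and $(p_n,q_n)$.
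\end{proof}

\section{A relay for each cutting parameter}\label{relay}
Here we define the length function that replaces the word length. We use the coordinates
\begin{equation}\label{uv}
u=b,\qquad v=-1/a.
\end{equation}
They send $\Par_0$ into
\[ \Dom:=\{(u,v) : 0\le u\le1,\ u\le v\le2,\ v>0\}. \]
An element $\Theta=(u,v)$ of $\Dom$ is called a \emph{cutting parameter}, even if it does not come from $\Par_0$. We write $\Theta\le\Theta'$ when $u\le u'$ and $v\le v'$. The set $\Dom$ is closed under coordinatewise maxima. We put
\[ \mu:=L(\min\{1,v\})=\min\Big\{\frac12,\frac v{1+v}\Big\}, \]
and we call $u,v,\mu$ the \emph{thresholds} of $\Theta$.

\begin{definition}\label{defrelay}
A context is a pair $(\varepsilon,y)$, where $\varepsilon\in\{+,-\}$ and $y>0$ is irrational. Given $\Theta\in\Dom$, a word $w$ with $n$ letters and a context, define the points $z_n=y$ and $z_k=w_k(z_{k+1})$ for $0\le k<n$. Define the signs $\varepsilon_{-1}=\varepsilon$ and, for $0\le k<n$,
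\begin{equation}\label{rule}
\varepsilon_k=\begin{cases} - & \text{if } z_k\le u,\\ \varepsilon_{k-1} & \text{if } u<z_k\le v,\\ + & \text{if } z_k>v.\end{cases}
\end{equation}
An index $k\in\{0,\ldots,n-1\}$ is negative if $\varepsilon_k=-$. It is short if it is negative and $z_k\le\mu$. The cost of $k$ is $1$ if $w_k=R$ or $k$ is short, and it is $3$ otherwise. The sum of the costs of all indices is denoted by $\tau_\Theta(w,\varepsilon,y)$.
\end{definition}

The points $z_0,\ldots,z_n$ are irrational and form a piece of an orbit of $F$. The rule \eqref{rule} is a \emph{relay}: the sign records on which side the orbit was when it was last seen outside $(u,v]$. A short index always carries the letter $L$, because $\mu\le\frac12$.

\begin{lemma}\label{basic}
The relay has the following properties.
\begin{enumerate}
\item[(a)] For a fixed word, the set of negative indices and the set of short indices can only grow when $u$ or $v$ increases, when $y$ decreases, or when $\varepsilon$ changes from $+$ to $-$. None of these changes increases $\tau_\Theta(w,\varepsilon,y)$.
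\item[(b)] $\tau_\Theta(ww',\varepsilon,y)=\tau_\Theta(w,\varepsilon,w'(y))+\tau_\Theta(w',\varepsilon_{|w|-1},y)$.
\item[(c)] Let $k\le n-2$ be a negative index. If $w_k=R$, then $w_{k+1}=L$ and $k+1$ is negative. Moreover, $k$ is short if and only if $w_kw_{k+1}=LL$ and $k+1$ is negative.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\varepsilon_k=-$ exactly when $z_k\le u$, or $z_k\le v$ and $\varepsilon_{k-1}=-$. Each $z_k$ is an increasing function of $y$, and $\mu$ is a non-decreasing function of $v$. So (a) follows by induction on $k$. Statement (b) is immediate from the definition.

Let us prove (c). Since $k$ is negative, $z_k\le v$, and $k+1$ is negative if and only if $z_{k+1}\le v$. If $w_k=R$, then $1<z_k\le v\le2$. As $z_k$ is irrational, we get $z_{k+1}=z_k-1<1<v$, which is the first assertion. For the second one, $z_k\le\mu$ holds if and only if $w_k=L$ and $z_{k+1}\le\min\{1,v\}$.
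\end{proof}

We denote by $\tau^-_\Theta(w)$ and $\tau^+_\Theta(w)$ the minimum and the maximum of $\tau_\Theta(w,\varepsilon,y)$ over all contexts. The subscript is omitted when $\Theta$ is fixed. Both numbers lie between $|w|$ and $3|w|$, and Lemma~\ref{basic}(b) gives
\begin{equation}\label{subadd}
\tau^-(ww')\ge\tau^-(w)+\tau^-(w'),\qquad \tau^+(ww')\le\tau^+(w)+\tau^+(w').
\end{equation}

\section{Dynamical meaning of the relay}\label{dynamics}
We show now that $f_{a,b}$ is obtained from $F$ and the relay by a change of time. For $z>0$ set
\[ \pi(z,+):=z,\qquad \pi(z,-):=S(z)=-1/z. \]
Every non-zero real number is of this form in a unique way. We say that $z>0$ is \emph{generic} for $\Theta$ if it is irrational and its $F$-orbit contains no threshold of $\Theta$. Only countably many points are not generic.

\begin{proposition}\label{time}
Let $(a,b)\in\Par_0$ and let $\Theta$ be given by \eqref{uv}. Let $w$ be a word with $n$ letters, let $z\in\Cyl_w$ be generic and let $\varepsilon$ be a sign. Consider the context $(\varepsilon,y)$ with $y=F^n(z)$. Then there are integers $0=m_0<m_1<\ldots<m_n$, with $m_{k+1}-m_k\le4$, such that:
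\begin{enumerate}
\item[(a)] $f_{a,b}^{m_k}(\pi(z,\varepsilon))=\pi(F^k(z),\varepsilon_{k-1})$ for $0\le k\le n$. The same identity holds for all points in a neighborhood of $z$.
\item[(b)] The number $m_{k+1}-m_k$, and the basic intervals visited by the orbit at the times $m_k,\ldots,m_{k+1}-1$, depend only on $\varepsilon_{k-1}$, $\varepsilon_k$ and $w_k$.
\item[(c)] $|m_n-\tau_\Theta(w,\varepsilon,y)|\le12$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume that the orbit is at $\pi(\zeta,\varepsilon_{k-1})$, where $\zeta=z_k$. If $(\varepsilon_{k-1},\varepsilon_k)=(+,-)$, then $\zeta<u$, so $\zeta\in I_3$. If $(\varepsilon_{k-1},\varepsilon_k)=(-,+)$, then $\zeta>v$, so $-1/\zeta\in I_2$. In both cases the map applies $S$. Hence the orbit reaches $\pi(\zeta,\varepsilon_k)$, in one step if the sign changes and in no step otherwise.

$\bullet$ Let $\varepsilon_k=+$. Then $\zeta>u$, so $\zeta\in I_4$. If $w_k=R$, one step leads to $\zeta-1=F(\zeta)$. If $w_k=L$, then $a\le b-1<\zeta-1<0$ and $1/(1-\zeta)>1\ge b$. The orbit visits $I_4,I_2,I_4$:
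\[ \zeta\longmapsto\zeta-1\longmapsto\frac1{1-\zeta}\longmapsto\frac\zeta{1-\zeta}=F(\zeta). \]

$\bullet$ Let $\varepsilon_k=-$. Then $\zeta<v$, so $-1/\zeta\in I_1$. If $w_k=L$, one step leads to $1-1/\zeta=-1/F(\zeta)$. If $w_k=R$, then $v>1$, that is $a>-1$. We have $0<1-1/\zeta<1+a\le b$ and $-\zeta/(\zeta-1)<-1<a$. The orbit visits $I_1,I_3,I_1$:
\[ -\frac1\zeta\longmapsto1-\frac1\zeta\longmapsto-\frac\zeta{\zeta-1}\longmapsto-\frac1{\zeta-1}=-\frac1{F(\zeta)}. \]

All these formulas are identities between M\"obius maps, and the basic intervals are open. This proves (a) and (b). The difference $m_{k+1}-m_k$ is $1$ if $(\varepsilon_k,w_k)$ is $(+,R)$ or $(-,L)$ and $3$ otherwise, with one more unit if $\varepsilon_k\ne\varepsilon_{k-1}$.

To prove (c) we compare this number with the cost of $k$. Leaving the changes of sign aside, an index with sign $+$ contributes nothing to $m_n-\tau_\Theta(w,\varepsilon,y)$. A negative index contributes $2$ if it carries $R$, $0$ if it is short, and $-2$ in the remaining case. Call \emph{block} a maximal interval of negative indices. The contribution of a block is then
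\begin{equation}\label{block}
e+2(r-l+s),
\end{equation}
where $r$ and $l$ are the numbers of letters $R$ and $L$ in the block, $s$ is the number of its short indices, and $e\le2$ counts the changes of sign at its two ends.

Take a block that contains neither $0$ nor $n-1$, so that $e=2$. Its first point satisfies $z_k\le u\le1$, hence its first letter is $L$. By Lemma~\ref{basic}(c), its last letter is $L$, it has no factor $RR$, and $s$ is the number of its factors $LL$. Thus its letters $L$ form $r+1$ maximal runs and $s=l-r-1$. So \eqref{block} vanishes.

A block containing $0$ or $n-1$ has no factor $RR$ either. The number of its maximal runs of $L$ is between $r-1$ and $r+1$, and $s$ exceeds the number of its factors $LL$ by $0$ or $1$. So \eqref{block} is between $-2$ and $6$. The only change of sign that may be left is $(\varepsilon_{-1},\varepsilon_0)=(-,+)$. It contributes $1$, and in that case no block contains $0$. The total is at most $12$ in absolute value.
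\end{proof}

\section{Uniform estimates for the length functions}\label{estimates}
The cost of a letter may depend on an arbitrarily long past and an arbitrarily long future. The aim of this section is to show that this dependence is negligible on average. From now on, $c$ and $C$ denote positive absolute constants, which may change from one line to the next. In particular they do not depend on $\Theta$.

For $\Theta\in\Dom$ and $0<t<1$ set
\[ Z_n^\pm(t):=\sum_{|w|=n}t^{\tau^\pm(w)}, \]
so that $Z_n^+\le Z_n^-$. By \eqref{subadd}, $Z_n^+$ is supermultiplicative in $n$ and $Z_n^-$ is submultiplicative. Hence the limit
\[ \psi(t):=\lim_{n\to\infty}\frac1n\log Z_n^+(t)=\sup_{n\ge1}\frac1n\log Z_n^+(t) \]
exists. Since $n\le\tau^+(w)\le3n$, for $t<t'$ we have
\[ \log(t'/t)\le\psi(t')-\psi(t)\le3\log(t'/t). \]
So $\psi$ is continuous and strictly increasing. A letter $R$ costs $1$ and a letter $L$ costs $1$ or $3$, whence $(t+t^3)^n\le Z_n^+(t)\le(2t)^n$. As $\kappa^{-1}+\kappa^{-3}=1$, the function $\psi$ has a unique zero $t_\Theta$, and
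\[ 1/2\le t_\Theta\le1/\kappa. \]
We define $H(\Theta):=-\log t_\Theta$. By Lemma~\ref{basic}(a),
\begin{equation}\label{monotone}
\Theta\le\Theta'\quad\Longrightarrow\quad H(\Theta)\le H(\Theta').
\end{equation}

The first estimate says that long intervals of negative indices have small weight. Let $\nu(p)$ be the number of factors $LR$ in a word $p$.

\begin{lemma}\label{negative}
If $l$ consecutive indices are negative, then they spell a word $p$ with no factor $RR$, and their total cost is at least $l+2\nu(p)$. Moreover, there is an absolute constant $\rho<1$ such that
\[ A_l:=\sum_p\kappa^{-l-2\nu(p)}\le C\rho^l, \]
where the sum runs over all words with $l$ letters and no factor $RR$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{basic}(c), since a letter $L$ followed by $R$ is not short. A word without $RR$ is, in a unique way, an optional initial $R$ followed by a product of words $L$ and $LR$. Therefore
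\[ \sum_{l\ge0}A_lx^l=\frac{1+\kappa^{-1}x}{1-\kappa^{-1}x-\kappa^{-4}x^2}. \]
This series converges for some $x>1$, because $\kappa^{-1}+\kappa^{-4}<\kappa^{-1}+\kappa^{-3}=1$.
\end{proof}

\begin{proposition}\label{uniform}
For all $\Theta\in\Dom$ and $n\ge0$,
\[ c\le Z_n^+(t_\Theta)\le1\le Z_n^-(t_\Theta)\le C. \]
\end{proposition}
\begin{proof}
All sums are evaluated at $t=t_\Theta$. Since $\psi(t)=0$ is a supremum, $Z_n^+\le1$. The limit of $\frac1n\log Z_n^-$ is an infimum and is at least $\psi(t)$, so $Z_n^-\ge1$.

Put $\eta_j:=A_j+3\kappa^{-j}$, a summable sequence independent of $\Theta$. We claim that, for every integer $K\ge1$,
\begin{equation}\label{recursion}
Z_n^-\le16^KZ_n^++\sum_{K<j\le n}\eta_jZ_{n-j}^-.
\end{equation}
Let $|w|=n$. By Lemma~\ref{basic}(a) there are $y<y'$ such that $\tau^-(w)$ is attained in the context $(-,y)$ and $\tau^+(w)$ in the context $(+,y')$. Let $i$ be the first index with sign $+$ in the context $(-,y)$, or $i=n$ if there is none. Let $j$ be the largest number of letters of a suffix of $w$ whose cylinder contains a threshold, or $j=0$ if there is no such suffix.

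If $i<n$, then by Lemma~\ref{basic}(a) the index $i$ has sign $+$ in both contexts. For $k<n-j$, the two values of $z_k$ lie in the cylinder of $w_k\cdots w_{n-1}$, so they are on the same side of each threshold. It follows that the signs and the costs in the two contexts agree for $i\le k<n-j$. Thus $\tau^+(w)-\tau^-(w)\le2(i+j)$. Since $t\ge\frac12$, the words with $i,j\le K$ contribute at most $16^KZ_n^+$ to $Z_n^-$.

The words with a given value of $i$ contribute at most $A_iZ_{n-i}^-$, by Lemmas~\ref{basic}(b) and~\ref{negative}. At most three cylinders of each level contain a threshold. So, by \eqref{subadd}, the words with a given value $j\ge1$ contribute at most $3t^jZ^-_{n-j}$. Adding up over $i>K$ and over $j>K$ we obtain \eqref{recursion}.

Choose $K$ with $\sum_{j>K}\eta_j\le\frac12$. Then \eqref{recursion} and induction on $n$ give $Z_n^-\le C_0:=2\cdot16^K$. Now choose $K'$ with $\sum_{j>K'}\eta_j\le1/(2C_0)$. Using \eqref{recursion} with $K'$ we get $1\le16^{K'}Z_n^++\frac12$, which is the remaining inequality.
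\end{proof}

For the rest of the paper we fix one context and write $\tau_\Theta(w):=\tau_\Theta(w,+,\sqrt2)$. By Proposition~\ref{uniform},
\begin{equation}\label{fixed}
c\le\sum_{|w|=n}t_\Theta^{\tau_\Theta(w)}\le C.
\end{equation}
Let $\mathbb{P}_{\Theta,n}$ be the probability on the words with $n$ letters that is proportional to $t_\Theta^{\tau_\Theta(w)}$, and let $\mathbb{E}_{\Theta,n}$ be its expectation.

\begin{lemma}\label{frequency}
Let $k\ge0$, $l\ge1$ and $k+l\le n$.
\begin{enumerate}
\item[(a)] For every word $p$ with $l$ letters, $c\,8^{-l}\le\mathbb{P}_{\Theta,n}(w_k\cdots w_{k+l-1}=p)\le C\kappa^{-l}$.
\item[(b)] $\mathbb{P}_{\Theta,n}(\text{the indices }k,\ldots,k+l-1\text{ are negative for }\Theta)\le C\rho^l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Split $w$ into three factors with $k$, $l$ and $n-k-l$ letters, and apply Lemma~\ref{basic}(b). With $t=t_\Theta$, the total weight of the event in (a) is between $Z_k^+t^{3l}Z_{n-k-l}^+$ and $Z_k^-t^lZ_{n-k-l}^-$. By Lemma~\ref{negative}, the total weight of the event in (b) is at most $Z_k^-A_lZ_{n-k-l}^-$. We conclude by Proposition~\ref{uniform} and \eqref{fixed}.
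\end{proof}

\section{Comparison of the counting functions}\label{comparison}
In this section we identify $H$ with the topological entropy. Consider the two growth functions
\[ \sigma_m^\pm:=\Card\{w : \tau^\pm(w)\le m\}, \]
where words with any number of letters are allowed. By Lemma~\ref{farey}(a), they count elements of the modular group. The next result plays the role of the inequalities between itineraries and spheres in \cite[Section~7]{AJLM}. As happens there, the loss is only linear in $m$.

\begin{proposition}\label{counting}
Let $(a,b)\in\Par_0$ and let $\Theta$ be given by \eqref{uv}. Then, for all $m\ge1$,
\[ X_m\le2(m+1)\,\sigma^-_{m+15}\qquad\text{and}\qquad\sigma_m^+\le2(m+13)\,X_{m+12}. \]
\end{proposition}
\begin{proof}
In each itinerary interval of level $m$ choose a point $\pi(z,\varepsilon)$ with $z$ generic. Let $m_0<m_1<\ldots$ be the times given by Proposition~\ref{time}, and let $n$ be the least integer with $m_n\ge m$. Then $n\le m$ and $m_n\le m+3$. The word $w$ with $n$ letters such that $z\in\Cyl_w$ satisfies $\tau^-(w)\le m+15$. By Proposition~\ref{time}(b), the itinerary interval is determined by $w$, $\varepsilon$ and the set of negative indices. For fixed $w$ and $\varepsilon$ these sets are nested as $y$ varies, by Lemma~\ref{basic}(a). So there are at most $n+1\le m+1$ of them. This proves the first inequality.

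Now let $w$ be a word with $n$ letters and $\tau^+(w)\le m$. Choose a generic $z\in\Cyl_w$ and take $\varepsilon=+$. By Proposition~\ref{time}, the whole $f_{a,b}$-orbit of $z$ stays in the basic intervals, and $m_n\le m+12$. Assign to $w$ the itinerary interval of level $m+12$ that contains $z$. On this interval $f_{a,b}^{m_n}$ is one of the M\"obius maps $w^{-1}$ and $Sw^{-1}$, by Proposition~\ref{time}(a). Hence $w$ is determined by the interval, the integer $m_n\in\{0,\ldots,m+12\}$ and the choice between these two cases. This proves the second inequality.
\end{proof}

\begin{theorem}\label{entropies}
For all $(a,b)\in\Par_0$ we have $h(a,b)=H(b,-1/a)$.
\end{theorem}
\begin{proof}
Consider the two power series $\sum_wt^{\tau^\pm(w)}=\sum_nZ_n^\pm(t)$. By Proposition~\ref{uniform} they diverge at $t_\Theta$. They converge for $t<t_\Theta$, since then $Z_n^\pm(t)\le C(t/t_\Theta)^n$. So $\limsup_m\frac1m\log\sigma_m^\pm=H(\Theta)$ for both signs. The result now follows from \eqref{MZ} and Proposition~\ref{counting}.
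\end{proof}

\section{Moving the cutting points}\label{moving}
We compare now two cutting parameters $\Theta\le\Theta'$. The objects attached to $\Theta'$ carry a prime. Given a word and a context, an index is called a \emph{gain} if it is short for $\Theta'$ but not for $\Theta$. Let $G(w)$ be the number of gains in the context $(+,\sqrt2)$. By Lemma~\ref{basic}(a),
\[ \tau_\Theta(w)-\tau_{\Theta'}(w)=2G(w). \]
The variation of $H$ is comparable to the frequency of the gains.

\begin{lemma}\label{variation}
If $\Theta\le\Theta'$, then
\[ c\limsup_{n\to\infty}\frac{\mathbb{E}_{\Theta,n}(G)}n\le H(\Theta')-H(\Theta)\le C\liminf_{n\to\infty}\frac{\mathbb{E}_{\Theta',n}(G)}n. \]
\end{lemma}
\begin{proof}
Put $t=t_\Theta$ and $s=t_{\Theta'}$, so that $\frac12\le s\le t\le1/\kappa$. By \eqref{fixed} and Jensen's inequality,
\[ C(t/s)^{3n}\ge\sum_{|w|=n}t^{\tau_{\Theta'}(w)}\ge c\,\mathbb{E}_{\Theta,n}\big(t^{-2G}\big)\ge c\,t^{-2\mathbb{E}_{\Theta,n}(G)}, \]
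\[ C(s/t)^n\ge\sum_{|w|=n}s^{\tau_\Theta(w)}\ge c\,\mathbb{E}_{\Theta',n}\big(s^{2G}\big)\ge c\,s^{2\mathbb{E}_{\Theta',n}(G)}. \]
Take logarithms, divide by $n$ and use that $\log(t/s)=H(\Theta')-H(\Theta)$.
\end{proof}

A gain can only be caused by a passage of the orbit between an old threshold and a new one.

\begin{lemma}\label{origin}
If $k$ is a gain, then one of the following holds:
\begin{enumerate}
\item[(a)] $\mu<z_k\le\mu'$. In this case $z_{k+1}\in(v,v']$.
\item[(b)] There is $j\le k$ with $z_j\in(u,u']\cup(v,v']$, such that $\varepsilon_i=+$ and $\varepsilon_i'=-$ for all $j\le i\le k$. In this case $u<z_i\le v'$ for all $j\le i\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $z_k\le\mu'$ and $\varepsilon_k'=-$. If $z_k>\mu$, then $\min\{1,v\}<z_{k+1}\le\min\{1,v'\}$. This forces $v<1$, and we get (a). Otherwise $\varepsilon_k=+$. Let $j\ge0$ be the least index such that $\varepsilon_i=+$ and $\varepsilon'_i=-$ for all $j\le i\le k$. By Lemma~\ref{basic}(a), $\varepsilon_{j-1}=\varepsilon_{j-1}'$. If this common sign is $+$, then $z_j\in(u,u']$, and if it is $-$, then $z_j\in(v,v']$. The last assertion is read from \eqref{rule}.
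\end{proof}

We say that two non-negative numbers are \emph{$d$-close} if the closed interval between them meets at most two cylinders of level $d$.

\begin{proposition}\label{modulus}
Let $\Theta,\Theta'$ be any two cutting parameters and let $d\ge1$. If $u,u'$ are $d$-close and $v,v'$ are $d$-close, then
\[ |H(\Theta')-H(\Theta)|\le C\,d\,\kappa^{-d}. \]
\end{proposition}
\begin{proof}
Comparing both parameters with their coordinatewise maximum, we may assume that $\Theta\le\Theta'$. At most four cylinders of level $d$ meet $J:=[u,u']\cup[v,v']$. By Lemma~\ref{frequency}(a),
\[ \mathbb{P}_{\Theta',n}(z_j\in J)\le C\kappa^{-d}\qquad\text{for } 0\le j\le n-d. \]
Let $k<n-d$. The event in Lemma~\ref{origin}(a) has probability at most $C\kappa^{-d}$. For a given $j$, the event in Lemma~\ref{origin}(b) has probability at most $C\kappa^{-d}$, and also at most $C\rho^{k-j+1}$ by Lemma~\ref{frequency}(b) applied to $\Theta'$. Therefore
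\[ \mathbb{P}_{\Theta',n}(k\text{ is a gain})\le C\kappa^{-d}+C\sum_{l\ge1}\min\{\kappa^{-d},\rho^l\}\le C\,d\,\kappa^{-d}. \]
So $\mathbb{E}_{\Theta',n}(G)\le Cnd\kappa^{-d}+d$, and we apply Lemma~\ref{variation}.
\end{proof}

In the opposite direction, a single orbit with a gain is enough to make $H$ increase. Note that if $z<u$ or $z>v'$, then the signs along the $F$-orbit of $z$, for both parameters, do not depend on the initial sign $\varepsilon$.

\begin{proposition}\label{strict}
Let $\Theta\le\Theta'$. Let $z$ be generic for both parameters, with $z<u$ or $z>v'$. If some index of the $F$-orbit of $z$ is a gain, then $H(\Theta)<H(\Theta')$.
\end{proposition}
\begin{proof}
Let $i$ be this index. By Lemma~\ref{farey}(c) there is a word $p$, with $|p|>i$ and $z\in\Cyl_p$, such that none of the intervals $\Cyl_p,F(\Cyl_p),\ldots,F^i(\Cyl_p)$ contains a threshold of $\Theta$ or $\Theta'$. Suppose that $p$ occurs in a word $w$ at position $k$. Then the signs of $k,\ldots,k+i$, for both parameters, are those found along the orbit of $z$, and $k+i$ is a gain. By Lemma~\ref{frequency}(a), $\mathbb{E}_{\Theta,n}(G)\ge c\,8^{-|p|}(n-|p|)$. The conclusion follows from Lemma~\ref{variation}.
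\end{proof}

\section{Proofs of Theorems~\ref{thA} and~\ref{thB}}\label{proofs}
We first compute the two extreme values of $H$. Then we decide, in each region of $\Dom$, whether gains exist.

\begin{lemma}\label{extremes}
If $u=0$, then $H(u,v)=\log\kappa$. If $u\ge\frac12$ and $v\ge1$, then $H(u,v)=\log\varphi$.
\end{lemma}
\begin{proof}
If $u=0$ and $\varepsilon=+$, no index is negative. Hence $Z_n^+(t)=(t+t^3)^n$ and $t_\Theta=1/\kappa$.

If $u\ge\frac12$ and $v\ge1$, then $\mu=\frac12\le u$, so $k$ is short if and only if $z_k\le\frac12$. For $k\le n-2$ this means that $w_kw_{k+1}=LL$. Thus $\tau^+(w)$ differs from $|w|+2\nu(w)$ by at most $2$. It follows that $e^{\psi(t)}$ is the spectral radius of
\[ \begin{pmatrix} t & t^3\\ t & t\end{pmatrix}, \]
which is $t+t^2$. Hence $t_\Theta=1/\varphi$.
\end{proof}

The second half of this lemma recovers the theorem of \cite{AKU2} on the golden square.

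\begin{proof}[Proof of Theorem~\ref{thB}]
The coordinate $v=-1/a$ increases with $a$. So the monotonicity follows from Theorem~\ref{entropies} and \eqref{monotone}. We prove the other statements for the function $H$ on all of $\Dom$. Whenever an orbit is constructed below, we choose it generic for both parameters. This excludes only countably many choices.

Let us prove (a). Fix $v$, and note that $\mu=\min\{\frac12,\frac1{1-a}\}$. If $u\ge\mu$, an index is short if and only if $z_k\le\mu$. Hence $H$ does not depend on $u$ in this range. Now let $u<u'\le\mu$, take $z\in(u,u')$ and consider the orbit
\[ z+2,\quad z+1,\quad z. \]
Since $z+2>v$ and $z+1>u'$, the first two points have sign $+$ for both parameters. The third one has sign $+$ for $\Theta$, and it is short for $\Theta'$. By Proposition~\ref{strict}, $H(u,v)<H(u',v)$.

Let us prove (b). Fix $u>0$ and let $v<v'\le1$, so that $\mu<\mu'$. Take $z\in(\mu,\mu')$ and $j$ so large that $L^j(z)<u$. The orbit $L^j(z),\ldots,L(z),z$ starts below $u$ and stays below $v'$. So its last point is short for $\Theta'$. It is not short for $\Theta$, because $z>\mu$. By Proposition~\ref{strict}, $H(u,v)<H(u,v')$. The second assertion of (b) is contained in Lemma~\ref{extremes}.

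Let us prove (c). Fix $0<u<\frac12$ and let $1\le v<v'\le2$, so that $\mu=\mu'=\frac12$. In the coordinate $v$ the map $\gamma$ becomes
\[ g(v)=RL(v)=\frac{2v+1}{v+1}. \]
This map is increasing, fixes $\varphi$, and satisfies $g(x)>x$ on $[1,\varphi)$. For $0<y<\frac12$ and $r\ge0$, the $F$-orbit of $g^r(1+y)$ begins with
\begin{equation}\label{zigzag}
g^r(1+y),\quad Lg^{r-1}(1+y),\quad g^{r-1}(1+y),\quad\ldots,\quad L(1+y),\quad 1+y,\quad y.
\end{equation}
(For $r=0$ the list is just $1+y,\,y$.) The first point of this list is the largest one, and all of them except $y$ are larger than $\frac12$. There are three cases.

$\bullet$ Let $v,v'\in g^r([1+u,\frac32])$. Take $z\in(v,v')$. Then $z=g^r(1+y)$ with $u<y<\frac12$. Choose $j$ with $L^j(z)<u$ and follow the orbit of $L^j(z)$. The points before $z$ are smaller than $1$, so they are negative for both parameters. At $z$ the sign becomes $+$ for $\Theta$ and remains $-$ for $\Theta'$. The other points of \eqref{zigzag} lie in $(u,v')$, so both signs persist up to $y$. Hence $y$ gives a gain, and $H(u,v)<H(u,v')$ by Proposition~\ref{strict}.

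$\bullet$ Let $v,v'\in g^r([1,1+u])$. Suppose that some word has a gain $k$. By Lemma~\ref{origin}, there is a piece of orbit $z_j,\ldots,z_k$ contained in $(u,v']$, with $z_j\in(v,v']$ and $z_k\le\frac12$. We have $z_j=g^r(1+y)$ with $0<y\le u$. By \eqref{zigzag}, the first point of this orbit not exceeding $\frac12$ is $y$, which is not in $(u,v']$. This contradiction shows that there are no gains. By Lemma~\ref{variation}, $H(u,v)=H(u,v')$.

$\bullet$ Let $v,v'\in[\varphi,2]$. As in the previous case, a gain would give an orbit that goes from $(\varphi,2)$ to $(0,\frac12]$ without exceeding $2$. But $F$ maps $(\varphi,2)$ onto $(\varphi-1,1)$, and this interval onto $(\varphi,\infty)$. Since $\varphi-1>\frac12$, there is no such orbit. Again $H(u,v)=H(u,v')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
Let us prove (a). The statement is invariant under the symmetry \eqref{symmetry}, so we may assume that $(a,b)\in\Par_0$. By \eqref{monotone} and Lemma~\ref{extremes},
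\[ \log\kappa=H(0,v)\le H(u,v)\le H(1,2)=\log\varphi. \]
The strict inequalities obtained in the previous proof hold on all of $\Dom$. They give $H(0,v)<H(u,v)$ if $u>0$. They also give $H(u,v)<H(u,1)$ if $u>0$ and $v<1$, and $H(u,v)<H(\frac12,v)$ if $u<\frac12$ and $v\ge1$. Together with Lemma~\ref{extremes}, this shows that the minimum is attained exactly for $u=0$. It also shows that the maximum is attained exactly for $u\ge\frac12$ and $v\ge1$, that is, on $\Sq$.

Let us prove (b). Take $\Theta\ne\Theta'$ in $\Dom$ and put $\delta=\max\{|u-u'|,|v-v'|\}$. Since $H$ is bounded, we may assume that $\delta<\varphi^{-2}$. Let $d\ge1$ be such that $\varphi^{-2d-2}\le\delta<\varphi^{-2d}$. An interval that meets three cylinders of level $d$ contains one of them. So, by Lemma~\ref{farey}(b), both pairs of coordinates are $d$-close. Since $\kappa^3>3>\varphi^2$, Proposition~\ref{modulus} gives
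\[ |H(\Theta')-H(\Theta)|\le C\,d\,\kappa^{-d}\le C\varphi^{-2d/3}\le C\delta^{1/3}. \]
The change of coordinates \eqref{uv} is Lipschitz on $\Par_0$. The map
\[ (a,b)\longmapsto(\min\{a,-b\},\min\{b,-a\}) \]
is Lipschitz, sends $\Par$ into $\Par_0$ and preserves $h$. This proves (b).

Let us prove (c). Both segments lie in $\Par_0$. In the coordinates \eqref{uv} they are $\{(b,1)\}$ and $\{(b,1/(1-b))\}$, with $0\le b\le\frac12$. Along them $v$ is non-decreasing, $\mu=\frac12$, and $u$ increases strictly from $0$ to $\frac12$. Hence $H$ increases strictly, by \eqref{monotone} and the proof of Theorem~\ref{thB}(a). It is continuous by (b), and its values at the ends are given by Lemma~\ref{extremes}.

Finally, let us prove (d). For almost every $z=[e_0;e_1,\ldots]$ we have
\begin{equation}\label{typical}
\log q_n=O(n)\qquad\text{and}\qquad\frac{e_1+\cdots+e_n}n\longrightarrow\infty,
\end{equation}
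by the classical theorems of Khinchin and L\'evy (see \cite[Chapter~3]{EW}). Recall also that $|z-p_n/q_n|>1/(2q_nq_{n+1})$. By Lemma~\ref{farey}(c), for such a point there is $K=K(z)$ with the following property: for each $n\ge1$, all points at distance less than $\exp(-Kn)$ from $z$ lie in the same cylinder of level $e_0+\cdots+e_n$ as $z$.

Assume that both $u$ and $v$ satisfy \eqref{typical}, and let $\Theta'$ be at distance $\delta$ from $\Theta$. By the previous paragraph, both pairs of coordinates are $d$-close for some $d=d(\delta)$ such that $d/\log(1/\delta)\to\infty$ as $\delta\to0$. Proposition~\ref{modulus} then gives $|H(\Theta')-H(\Theta)|=O(\delta^N)$ for every $N$. So the differential of $h$ exists and vanishes almost everywhere in $\Par_0$, and by \eqref{symmetry} almost everywhere in $\Par$.

Up to the symmetry \eqref{symmetry}, a non-empty open subset of $\Par\setminus\Sq$ contains an open rectangle inside $\Par_0$. We can choose it so that either $a<-1$ on it, or $a>-1$ and $b<\frac12$ on it. By Theorem~\ref{thB}, $h$ is strictly increasing in $a$ in the first case and in $b$ in the second one.
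\end{proof}

\section{Explicit computations and examples}\label{examples}
The relay also gives closed formulas. We illustrate this with the parameters $(a,b)=(-l,1/k)$, where $1\le l\le k$ are integers. Here $u=1/k$, $v=1/l$ and $\mu=1/(l+1)$.

Since $v\le1$, every letter $R$ has sign $+$. A word that starts with $R$ splits uniquely into pieces $RL^j$ with $j\ge0$. In the context $(+,\sqrt2)$ each piece is followed by a point larger than $1$. So the reciprocals of the points at its letters $L$ lie successively in $(j,j+1),(j-1,j),\ldots,(1,2)$. If $j<k$, the sign remains $+$ and the piece costs $3j+1$. If $j\ge k$, the sign becomes $-$ at the first $L$, exactly $j-l$ indices are short, and the piece costs $j+2l+1$. The generating function of the pieces is therefore
\[ Q_{k,l}(t)=\sum_{j=0}^{k-1}t^{3j+1}+\frac{t^{k+2l+1}}{1-t}. \]
As $\tau_\Theta(Rw)=1+\tau_\Theta(w)$, we obtain
\[ 1+t\sum_wt^{\tau_\Theta(w)}=\frac1{1-Q_{k,l}(t)}. \]
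By \eqref{fixed}, the left side has radius of convergence $t_\Theta$. Hence $h(-l,1/k)=\log\lambda$, where $1/\lambda$ is the only solution of $Q_{k,l}(t)=1$ in $(0,1)$. Some values are listed in Table~\ref{values}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
$(a,b)$ & $Q_{k,l}(t)$ & $\lambda$\\ \hline
$(-1,1)$, $(-1,\frac12)$ & $t+t^4/(1-t)$ & $\varphi\approx1.6180$\\ \hline
$(-1,\frac13)$ & $t+t^4+t^7+t^6/(1-t)$ & $\approx1.5850$\\ \hline
$(-1,\frac14)$ & $t+t^4+t^7+t^{10}+t^7/(1-t)$ & $\approx1.5545$\\ \hline
$(-2,\frac12)$, $(-2,\frac13)$ & $t+t^4+t^7/(1-t)$ & $\approx1.5206$\\ \hline
\end{tabular}
\medskip
\caption{Some values of $\lambda=\exp h(a,b)$.}\label{values}
\end{table}

The identity $Q_{l,l}=Q_{l+1,l}$, visible in the first and last rows, corresponds to the two ends of the plateau in Theorem~\ref{thB}(a). When $k\to\infty$ the equation becomes $t+t^3=1$, and $\lambda$ tends to $\kappa$, the value for the backward continued fractions.

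\begin{thebibliography}{99}

\bibitem{AKU1} A. Abrams, S. Katok and I. Ugarcovici, \emph{Rigidity of topological entropy of boundary maps associated to Fuchsian groups}, in: A Vision for Dynamics in the 21st Century: the Legacy of Anatole Katok, Cambridge University Press, 2024.

\bibitem{AKU2} A. Abrams, S. Katok and I. Ugarcovici, \emph{On the topological entropy of $(a,b)$-continued fraction transformations}, Nonlinearity \textbf{36} (2023); arXiv:2210.07389.

\bibitem{AJLM} Ll. Alsed\`a, D. Juher, J. Los and F. Ma\~nosas, \emph{Entropy stability and Milnor-Thurston invariants for Bowen-Series-like maps}, arXiv preprint, 2023.

\bibitem{BCMP} H. Bruin, C. Carminati, S. Marmi and A. Profeti, \emph{Matching in a family of piecewise affine maps}, Nonlinearity \textbf{32} (2019).

\bibitem{CIT} C. Carminati, S. Isola and G. Tiozzo, \emph{Continued fractions with $SL(2,\mathbb{Z})$-branches: combinatorics and entropy}, Trans. Amer. Math. Soc. \textbf{370} (2018).

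\bibitem{CT} V. Climenhaga and D. J. Thompson, \emph{Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors}, Israel J. Math. \textbf{192} (2012).

\bibitem{CM} D. Cosper and M. Misiurewicz, \emph{Entropy locking}, Fund. Math. \textbf{241} (2018).

\bibitem{EW} M. Einsiedler and T. Ward, \emph{Ergodic Theory with a View towards Number Theory}, Graduate Texts in Mathematics 259, Springer, 2011.

\bibitem{KU} S. Katok and I. Ugarcovici, \emph{Structure of attractors for $(a,b)$-continued fraction transformations}, J. Mod. Dyn. \textbf{4} (2010).

\bibitem{Kr} C. Kraaikamp, \emph{A new class of continued fraction expansions}, Acta Arith. \textbf{57} (1991).

\bibitem{MZ} M. Misiurewicz and K. Ziemian, \emph{Horseshoes and entropy for piecewise continuous piecewise monotone maps}, in: From Phase Transitions to Chaos, World Scientific, 1992.

\bibitem{Se} C. Series, \emph{The modular surface and continued fractions}, J. London Math. Soc. (2) \textbf{31} (1985).

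\end{thebibliography}

\end{document}
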